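\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{On a short proof of the completeness theorem\\
for a lattice of coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A short proof is given of Perelomov's theorem on the coherent states whose
labels form a lattice. It covers every lattice, every cell area $S$, and every
finite set of removed states. Completeness follows from Jensen's formula,
averaged over the position of the center in one cell. Incompleteness follows
from an explicit series whose terms cancel in pairs at the lattice points.
Neither the theory of elliptic functions nor an estimate for the number of
lattice points in a disc is used. The linear relation at $S=\pi$ and its
uniqueness are also derived.
\end{abstract}

\noindent{\bf 1.} Von Neumann [1] stated that a complete system is obtained by
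placing one coherent state in each Planck cell of the phase plane. This was
proved by Perelomov [2] and by Bargmann, Butera, Girardello and Klauder [3],
and later, in the $kq$ representation, by Bacry, Grossmann and Zak [4].
Perelomov also found how many states can be removed from an arbitrary lattice
system without loss of completeness. His proof rests on the Weierstrass
$\sigma$ function, as does its recent concise presentation by Borichev and
Sodin [5].

This note gives a more elementary proof of the whole theorem. Jensen's
formula, combined with convexity, is a standard test for completeness (see
[5], [6]). At the critical density, however, it requires precise information
on the number of lattice points in a large disc. Our observation is that this
difficulty disappears when the center of the disc is averaged over one cell,
because the mean number of points is exactly the area of the disc divided by
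that of the cell. All the completeness statements then follow from a single
inequality.

The theorem is stated and proved in Section 3. Section 4, on which that proof
does not depend, treats the linear relation between the states. In Section 5
the argument is compared with earlier ones.

\medskip\noindent
{\bf 2.} We begin with the Fock--Bargmann representation [7]. Let $|n\rangle$,
$n=0,1,2,\ldots$, be the orthonormal basis of stationary states of a
one-dimensional oscillator. The coherent state with complex label $\alpha$ is
\begin{equation}
|\alpha\rangle=e^{-|\alpha|^2/2}\sum_{n=0}^\infty
\frac{\alpha^n}{\sqrt{n!}}\,|n\rangle .
\end{equation}
To a vector $|\psi\rangle$ we assign the entire function
$f(z)=\sum_n\langle\psi|n\rangle\,z^n/\sqrt{n!}$. Then
\begin{equation}\label{norm}
\langle\psi|\alpha\rangle=e^{-|\alpha|^2/2}f(\alpha),\qquad
\langle\psi|\psi\rangle=I(f)\equiv\frac1\pi\int|f(z)|^2e^{-|z|^2}\,d^2z .
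\end{equation}
Indeed, integration in polar coordinates gives $I(f)=\sum n!\,|a_n|^2$ for any
entire function $f=\sum a_nz^n$. This also shows that every entire $f$ with
$I(f)<\infty$ comes from a vector.

A system is complete when no nonzero vector is orthogonal to all its members.
By (\ref{norm}), a system of coherent states is therefore complete if and only
if $I(f)=\infty$ for every entire function $f\not\equiv0$ that vanishes at all
the labels. As in [2], a system is called supercomplete if it has a complete
proper subsystem.

From the theory of functions we need Jensen's formula [8, Ch.~5]. If $g$ is
entire, $g(w)\neq0$ and $r>0$, then
\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}\ln|g(w+re^{i\varphi})|\,d\varphi
=\ln|g(w)|+\sum_{g(\zeta)=0}\ln^+\frac r{|w-\zeta|}\,.
\end{equation}
Here $\ln^+x=\max(\ln x,0)$, and zeros are counted with multiplicity.

\medskip\noindent
{\bf 3.} Let $L$ be the lattice of points $m\omega_1+n\omega_2$ with integer
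$m$ and $n$, where $\tau=\omega_2/\omega_1$ is not real. Changing the sign of
$\omega_2$ if necessary, we take $t={\rm Im}\,\tau>0$. The cell $Q$ spanned by
$\omega_1$ and $\omega_2$ has area $S=|\omega_1|^2t$. The theorem of [2] is the
following.

\medskip
{\bf Assertion 1.} {\em For the system $\{|\alpha\rangle\}$, $\alpha\in L$,
there are three cases.

{\rm(a)} If $S<\pi$, the system is supercomplete, and it stays so after the
removal of any finite number of states.

{\rm(b)} If $S=\pi$, the system is complete. It stays complete after the
removal of any one state, and it is incomplete after the removal of any two.

{\rm(c)} If $S>\pi$, the system is incomplete.}

\medskip
We prove the completeness statements first. Remove $k\geq0$ points
$\alpha_1,\ldots,\alpha_k$ from $L$, and let $f\not\equiv0$ be an entire
function vanishing at the remaining points. Put
\[
g(z)=f(z)\prod_{j=1}^k(z-\alpha_j),\qquad u(z)=\ln|g(z)|^2-|z|^2 .
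\]
The function $g$ vanishes on all of $L$. The mean value $A$ of $u$ over $Q$ is
finite, since $u$ has only finitely many singularities there and they are
logarithmic.

Apply (\ref{jensen}) to $g$, keeping in the sum one term for each point of
$L$. Since the mean of $|w+re^{i\varphi}|^2$ over $\varphi$ is $|w|^2+r^2$, we
get
\begin{equation}\label{circle}
\frac1{2\pi}\int_0^{2\pi}u(w+re^{i\varphi})\,d\varphi\geq
u(w)-r^2+2\sum_{\alpha\in L}\ln^+\frac r{|w-\alpha|}
\end{equation}
whenever $g(w)\neq0$. Now average over $w\in Q$. The cells $Q-\alpha$ tile the
plane, so the lattice sum is integrated exactly:
\begin{equation}\label{tile}
\int_Q\,\sum_{\alpha\in L}\ln^+\frac r{|w-\alpha|}\,d^2w
=\int_{|w|<r}\ln\frac r{|w|}\,d^2w=\frac{\pi r^2}2\,.
\end{equation}
Write $M_r[h]$ for the mean of $h(w+re^{i\varphi})$ over $w\in Q$ and
$0\leq\varphi<2\pi$. Then (\ref{circle}) and (\ref{tile})
give\footnote{The function $u$ is bounded above on bounded sets, so $M_r[u]$ is
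well defined and may be computed as an iterated integral.}
\begin{equation}\label{mean}
M_r[u]\geq A+\left(\frac\pi S-1\right)r^2 .
\end{equation}
For $w\in Q$ and $r\geq1$ we have
$\prod_j|w+re^{i\varphi}-\alpha_j|^2\leq Cr^{2k}$ with a constant $C$. By this
bound and the convexity of the exponential,
\[
Cr^{2k}M_r\bigl[|f|^2e^{-|z|^2}\bigr]\geq M_r[e^u]\geq e^{M_r[u]},
\qquad r\geq1 .
\]
Finally, compute $I(f)$ in polar coordinates centered at $w$, and average over
$w\in Q$. By (\ref{mean}),
\begin{equation}\label{main}
I(f)=2\int_0^\infty M_r\bigl[|f|^2e^{-|z|^2}\bigr]\,r\,dr
\geq\frac{2e^A}{C}\int_1^\infty r^{1-2k}\,e^{(\pi/S-1)r^2}\,dr .
\end{equation}
The last integral diverges for every $k$ if $S<\pi$, and for $k\leq1$ if
$S=\pi$. This proves (a) and the completeness statements in (b).

For the remaining statements we exhibit a function that vanishes on $L$. Write
$z=\omega_1\zeta$, $\zeta=x+iy$, and put\footnote{Up to the first factor and a
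sign, this is Jacobi's series for $\theta_1$. The three properties we need are
checked directly.}
\begin{equation}\label{F}
F(z)=e^{\pi\zeta^2/(2t)}\sum_{\nu\in{\mathbb Z}+1/2}
e^{i\pi(\tau\nu^2+2\nu\zeta+\nu)} .
\end{equation}
The modulus of the term with index $\nu$, the first factor included, is
\[
\exp\left(\frac{\pi(x^2-y^2)}{2t}-\pi t\nu^2-2\pi\nu y\right)
=e^{\pi|z|^2/(2S)}\,e^{-\pi t(\nu+y/t)^2}.
\]
The series thus converges locally uniformly. The sum of the last factors over
$\nu$ is at most $B=2\sum_{j\geq0}e^{-\pi tj^2}$, so $F$ is entire and
\begin{equation}\label{bound}
|F(z)|\leq B\,e^{\pi|z|^2/(2S)} .
\end{equation}
Next, $F\not\equiv0$, because for real $\zeta$ the sum in (\ref{F}) is a
Fourier series with nonzero coefficients. Lastly, $F$ vanishes on $L$. At
$\zeta=m+n\tau$ the substitution $\mu=\nu+n$ turns the sum into
\[
(-1)^{m+n}e^{-i\pi\tau n^2}\sum_{\mu\in{\mathbb Z}+1/2}
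e^{i\pi\tau\mu^2}e^{i\pi\mu},
\]
and the terms with indices $\mu$ and $-\mu$ cancel, since $\cos\pi\mu=0$.

If $S>\pi$, then $I(F)<\infty$ by (\ref{bound}), which gives (c). If $S=\pi$
and two distinct points $\alpha_1,\alpha_2$ are removed, take
\[
f(z)=\frac{F(z)}{(z-\alpha_1)(z-\alpha_2)}\,.
\]
This nonzero entire function vanishes at all the remaining points, and
$|f(z)|^2e^{-|z|^2}=O(|z|^{-4})$ at infinity. Hence $I(f)<\infty$, which gives
the last statement of (b) and ends the proof of Assertion 1.

\medskip\noindent
{\bf 4.} Let $S=\pi$. We turn to the linear relations between the states. As
in [2], we understand such a relation as an identity of entire functions,
\begin{equation}\label{rel}
\sum_{\alpha\in L}c_\alpha\,e^{-|\alpha|^2/2+\alpha z}\equiv0 .
\end{equation}
Perelomov found the solution $c_\alpha=\varepsilon_\alpha=(-1)^{m+n+mn}$, where
$\alpha=m\omega_1+n\omega_2$. We verify it by the method of Kalmeyer and
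Laughlin [9], which Greiter and Thomale [10] extended to all lattices.

Fix $z$ and put $\phi(w)=e^{-|w|^2/2+wz}$. The Gaussian integral
$\int e^{-|w|^2/2+pw+qw^*}d^2w=2\pi e^{2pq}$, with $p=z-\xi^*/2$ and $q=\xi/2$,
gives
\[
\int\phi(w)\,e^{i\,{\rm Im}(w^*\xi)}\,d^2w=2\pi\phi(\xi).
\]
Since ${\rm Im}(\omega_1^*\omega_2)=\pi$, the points $\xi$ such that
${\rm Im}(\alpha^*\xi)\in2\pi{\mathbb Z}$ for all $\alpha\in L$ form the
lattice $2L$. Poisson's summation formula therefore reads
\[
\sum_{\alpha\in L}\phi(\alpha)=\frac1S\sum_{\xi\in2L}2\pi\phi(\xi)
=2\sum_{\xi\in2L}\phi(\xi).
\]
As $\varepsilon_\alpha$ is $1$ on $2L$ and $-1$ on the rest of $L$, this is
(\ref{rel}) with $c_\alpha=\varepsilon_\alpha$.

Uniqueness requires some restriction on the coefficients, because
differentiation in $z$ produces the further solution
$\alpha\varepsilon_\alpha$. Let $c_\alpha$ be any bounded solution. After
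subtracting $c_0\varepsilon_\alpha$ we may assume that $c_0=0$, and we must
show that all the $c_\alpha$ vanish.

For distinct nonzero $\beta,\gamma\in L$, consider the entire function
\[
h(z)=\frac{F(z)}{z(z-\beta)(z-\gamma)}\,.
\]
By (\ref{bound}), $I(h)<\infty$ and $|h(w)|e^{-|w|^2/2}$ is integrable. Put
$z=w^*$ in (\ref{rel}), multiply by $\pi^{-1}h(w)e^{-|w|^2}$, and integrate over
$w$. This may be done term by term, since $\sum_\alpha e^{-|\alpha-w|^2/2}$ is
bounded in $w$. The reproducing formula
$\pi^{-1}\int h(w)e^{\alpha w^*-|w|^2}d^2w=h(\alpha)$, which follows from
(\ref{norm}) by polarization, gives
\[
\sum_{\alpha\in L}c_\alpha e^{-|\alpha|^2/2}h(\alpha)=0 .
\]
Only $\alpha=\beta$ and $\alpha=\gamma$ contribute. With
$d_\alpha=c_\alpha e^{-|\alpha|^2/2}F'(\alpha)$, the equation becomes
$d_\beta/\beta=d_\gamma/\gamma$. Hence $d_\alpha=\kappa\alpha$ for some constant
$\kappa$.

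The number $e^{-|\alpha|^2/2}F'(\alpha)$ is the derivative at $z=0$ of
$F(\alpha+z)e^{-\alpha^*z-|\alpha|^2/2}$, and the modulus of this function is at
most $Be^{|z|^2/2}$. By Cauchy's inequality the $d_\alpha$ are bounded, so
$\kappa=0$. Moreover $F'(\alpha)\neq0$. Otherwise $F(z)/(z-\alpha)^2$ would be
a nonzero entire function with finite $I$ vanishing at every lattice point
other than $\alpha$, contrary to Assertion 1(b). Consequently all the
$c_\alpha$ vanish, and we arrive at the second result.

\medskip
{\bf Assertion 2.} {\em For $S=\pi$ the relation $(\ref{rel})$ holds with
$c_{m\omega_1+n\omega_2}=(-1)^{m+n+mn}$. Every relation $(\ref{rel})$ with
bounded coefficients is a constant multiple of this one.}

\medskip\noindent
{\bf 5.} We close by comparing the proof of Assertion 1 with the earlier
approaches.

The method of [2], in the form given in [5, Sect.~1], obtains completeness by
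dividing $f$ by the $\sigma$ function. One must know all the zeros of $\sigma$
with their multiplicities. One also needs a lower bound for $|\sigma|$, which
comes from its quasi-periodicity and the Legendre relation. The quotient is
then identified by a pointwise estimate for $f$, the maximum principle and
Liouville's theorem, and an integral containing $\sigma$ is shown to diverge.
In Section 3 the integral (\ref{tile}) takes the place of these steps, and the
completeness proof contains no special function. The function $F$ is a
classical substitute for $\sigma$, but here it serves only as an example. We
use no lower bound or transformation law for it, and we do not need to know
whether it has other zeros.

The method of [4] passes to the $kq$ representation, in which the ground state
becomes a $\theta$ function. To count the removable states in this way, one
must again know the number and order of the zeros of that function. The method
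is also tied to the critical area, and general $S$ needs a further argument.

Closest to our proof are the applications of Jensen's formula and convexity in
[5, Sect.~3.1] and [6, Sect.~2], where further references are given. There the
disc has a fixed center, so the case $S=\pi$ calls for an estimate such as
\begin{equation}\label{count}
\sum_{\alpha\in L,\ \alpha\neq0}\ln^+\frac r{|\alpha|}
=\frac{r^2}2-\ln r+O(1).
\end{equation}
A direct comparison of areas leaves an error $O(r)$, which is too large. In [5]
the estimate (\ref{count}) is deduced from the properties of $\sigma$, and in
[6] the critical case is handled by a separate counting estimate. After
averaging over the center there is no error term at all.

Each of the two ingredients of this step has been used elsewhere. Averaging a
lattice point count over translations is a classical device of the geometry of
numbers, associated with Blichfeldt [11]. Goldstein and Schlag [12, Sect.~5]
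averaged Jensen's formula over the center in order to count zeros in small
discs. I have not seen the two combined in the completeness problem.

\end{document}
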